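\documentclass[hidelinks,onefignum,onetabnum]{siamart220329}
\usepackage{amsmath,amssymb,dsfont,esint}
\newsiamremark{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathfrak W}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Nonlocal problems with local boundary conditions: uniform gradient estimates and the Wiener criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a regularity theory for the nonlocal $p$-Dirichlet energies of Scott and Du, whose interaction radius vanishes on the boundary. All estimates are uniform in the localization limit. For $1<p<\infty$ and every admissible singularity of the kernel, minimizers with regular data satisfy a global $C^{1,\alpha}$ estimate at all scales above the horizon. For integrable kernels with a smooth profile, the energy space is locally just $L^p$. Nevertheless, minimizers are Lipschitz up to the boundary, and of class $C^{1,\alpha}$ when $p\ge2$. For measurable kernels on an arbitrary bounded open set, we show that continuous data are attained at a boundary point exactly when the classical Wiener integral of the $p$-Laplacian diverges there.
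\end{abstract}

\begin{keywords}
nonlocal $p$-Laplacian, heterogeneous localization, gradient estimates, boundary regularity, Wiener criterion, vanishing horizon
\end{keywords}

\begin{MSCcodes}
45G10, 35B65, 35J92, 31C45
\end{MSCcodes}

\section{Introduction}

We study minimizers of the energy
\begin{equation}\label{eq:energy}
[u]^p:=\int_\Omega\int_\Omega\gamma(x,y)|u(y)-u(x)|^p\dd y\dd x
\end{equation}
among scalar functions whose values are prescribed on $\partial\Omega$ alone. The model kernel is
\begin{equation}\label{eq:kernel}
\gamma(x,y)=\rho\Big(\frac{|x-y|}{\eta(x)}\Big)\frac1{|x-y|^{\beta}\,\eta(x)^{d+p-\beta}},\qquad 0\le\beta<d+p,
\end{equation}
where $\rho$ vanishes on $[1,\infty)$ and the \emph{horizon} $\eta$ vanishes on $\partial\Omega$.

Regularity for nonlocal energies has been studied along several lines. The first concerns the fractional kernel $|x-y|^{-d-sp}$. There one has H\"older continuity \cite{DKP}, a Wiener criterion in terms of fractional capacity \cite{KLL}, and interior $C^{1,\alpha}$ estimates when $2\le p<2/(1-s)$ \cite{GJS} or when $p<2$ and $sp>p-1$ \cite{Zhang}. A second line concerns integrable kernels with a constant horizon \cite{AMRT,dTL}. Solutions then converge to $p$-harmonic functions as the horizon shrinks, but the energy provides no Sobolev embedding. Asymptotic $C^{1,\alpha}$ estimates are known for related uniformly elliptic equations in nondivergence form \cite{BPR}. In both lines the data are given on a set of positive volume.

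A third line lets the horizon vanish on the boundary. Tian and Du \cite{TD} found that this \emph{heterogeneous localization} produces classical traces. Scott and Du \cite{SD1} proved existence of minimizers on Lipschitz domains, and their $L^p$ convergence in the local limit. They named regularity as a basic open question. For $p=2$ and $\beta<d$ they then obtained $W^{1,2}$ regularity \cite{SD2}, and convergence rates for $p=2$ in the energy and $L^2$ norms appear in \cite{HST}. For nonvariational operators with a vanishing radius, boundary estimates were proved in \cite{Chan} for a linear fractional operator in $C^{1,1}$ domains, and in \cite{AL} for nonlinear means under an exterior cone condition. For \eqref{eq:energy}--\eqref{eq:kernel} with $p\ne2$ we know of no earlier gradient estimate, and of no result on pointwise attainment of the data.

We show that two central theorems on the Dirichlet problem for the $p$-Laplacian hold for these nonlocal problems, uniformly in the horizon. One is the global $C^{1,\alpha}$ estimate \cite{Lieb}. The other is the Wiener criterion \cite{Mazya,KM}.

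\subsection{The nonlocal Dirichlet problem}\label{sec:setting}
Throughout, $d\ge2$, $1<p<\infty$, $0\le\beta<d+p$, the set $\Omega\subset\R^d$ is open and bounded, and $E:=\R^d\setminus\Omega$. The horizon satisfies
\begin{equation}\label{A:eta}
\eta:\R^d\to[0,\infty),\qquad\{\eta>0\}=\Omega,\qquad|\eta(x)-\eta(y)|\le\tfrac13|x-y|.\tag{$\mathrm A_\eta$}
\end{equation}
The kernel is measurable and satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{A:gamma}
\Lambda^{-1}\one_{\{|x-y|<\eta(x)/\Lambda\}}\le|x-y|^\beta\eta(x)^{d+p-\beta}\gamma(x,y)\le\Lambda\one_{\{|x-y|<\eta(x)\}}.\tag{$\mathrm A_\gamma$}
\end{equation}
Let $\W:=\{u\in L^p(\Omega):[u]<\infty\}$, and let $\W_0$ be the closure in $\W$ of its compactly supported elements. In the setting of \cite{SD1}, $\W_0$ is the space of functions with zero trace.

For a Lipschitz function $g$ on $\R^d$, let $u_g$ be the unique minimizer of \eqref{eq:energy} in $g+\W_0$. By the comparison principle (\Cref{sec:space}), $g\mapsto u_g$ extends to a contraction from $C(\partial\Omega)$ to $L^\infty(\Omega)$. Following \cite{SD1}, we use the \emph{boundary-localized convolution}
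\[
Ku(x):=\int\psi(z)u(x+\eta(x)z)\dd z,\qquad 0\le\psi\in C_c^\infty(B(0,1/\Lambda)),\quad\int\psi=1.
\]

\subsection{Gradient estimates}
For the first set of results we assume that
\begin{equation}\label{A:reg}
\begin{gathered}
\gamma\text{ has the form \eqref{eq:kernel}},\quad\Omega\text{ is a }C^{1,\alpha_0}\text{ domain with }0<\alpha_0\le1,\\
\eta\in W^{2,\infty}(\Omega),\qquad|D^2\eta|\le L.
\end{gathered}\tag{$\mathrm A_{\rm reg}$}
\end{equation}
The condition on $\eta$ is the one used in \cite{SD2} to define the operator pointwise. The horizon need not be small, and $\rho$ may be discontinuous.

\begin{theorem}[Estimate above the horizon]\label{thm:above}
Assume \eqref{A:reg}, and let $\psi$ be even. There exist $\alpha=\alpha(d,p,\beta,\rho,\alpha_0)>0$ and $C$, depending in addition only on $L$, $\Omega$ and $\psi$, such that
\[
\|Ku_g\|_{C^{1,\alpha}(\overline\Omega)}+\big\|\eta^{-1-\alpha}(u_g-Ku_g)\big\|_{L^\infty(\Omega)}\le C\|g\|_{C^{1,\alpha_0}(\R^d)}.
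\]
\end{theorem}

Since $\eta\le\dist(\cdot,\partial\Omega)$, a representative of $u_g$ is therefore differentiable at every boundary point, and its normal derivative is H\"older continuous. For integrable kernels we can remove the convolution, provided that
\begin{equation}\label{A:smooth}
\begin{gathered}
\beta<d,\qquad\rho\in C_c^\infty((-1,1))\text{ is even and nonincreasing on }[0,\infty),\\
|D^j\eta|\le L_j\,\eta^{1-j}\ \text{ in }\Omega\ \text{ for all }j\ge2.
\end{gathered}\tag{$\mathrm A_\infty$}
\end{equation}

\begin{theorem}[Global regularity]\label{thm:global}
Assume \eqref{A:reg} and \eqref{A:smooth}. Then
\[
\|u_g\|_{C^{0,1}(\overline\Omega)}\le C\|g\|_{C^{1,\alpha_0}(\R^d)}.
\]
If $p\ge2$, then also
\[
\|u_g\|_{C^{1,\alpha}(\overline\Omega)}\le C\|g\|_{C^{1,\alpha_0}(\R^d)}.
\]
Here $\alpha=\alpha(d,p,\beta,\rho,\alpha_0)>0$, and $C$ depends on $\eta$ only through $\Omega$, $L$ and the $L_j$.
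\end{theorem}

The proof treats three regimes separately.

Where the horizon is much smaller than the scale of observation, we use compactness in the manner of Avellaneda and Lin \cite{AvL}. As in \cite{Zhang}, the limit equation is nonlinear for bounded normalized slopes and linear for diverging ones. We let the ratio of consecutive radii vary, so that only differentiability of the limit is needed. This device also appears in \cite{STU}.

At a boundary point where $\nabla\eta\ne0$, the problem stays nonlocal at every scale. There we adapt Krylov's boundary argument \cite{Krylov}, in a form inspired by \cite{DS}.

Below the horizon, the equation determines $u(x)$ implicitly, and for $p>2$ it degenerates where $u$ is nearly constant. We show that the gradient is then small by a power of the oscillation, which compensates for the degeneracy.

\subsection{Regular boundary points}
We now assume only \eqref{A:eta} and \eqref{A:gamma}. All suprema, infima and oscillations of measurable functions are essential ones. Call $x_0\in\partial\Omega$ \emph{regular} if $\sup_{\Omega\cap B(x_0,r)}|u_g-g(x_0)|\to0$ as $r\to0$ for every $g\in C(\partial\Omega)$. With $\operatorname{cap}_p$ the classical variational $p$-capacity, set
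\[
\Theta(t):=\big(t^{p-d}\operatorname{cap}_p(E\cap\overline B(x_0,t),B(x_0,2t))\big)^{1/(p-1)}.
\]

\begin{theorem}[Wiener criterion]\label{thm:wiener}
A point $x_0\in\partial\Omega$ is regular if and only if $\int_0^1\Theta(t)\,t^{-1}\dd t=\infty$. Moreover, there exist $c,C>0$, depending only on $d,p,\beta,\Lambda$, such that for $0<r<R$
\begin{equation}\label{eq:mazya}
\sup_{\Omega\cap B(x_0,r)}|u_g-g(x_0)|\le\osc_{\partial\Omega\cap B(x_0,2R)}g+C\,\big(\osc_{\partial\Omega}g\big)\exp\Big(-c\int_r^R\Theta(t)\frac{\dd t}t\Big).
\end{equation}
\end{theorem}

By \cite{Mazya,KM}, the regular points are thus exactly those of the $p$-Laplacian, whatever the kernel, the exponent $\beta$ and the rate of localization. This extends the invariance theorem of \cite{LSW} to the present class. We use the iterations of Moser and of Kilpel\"ainen and Mal\'y \cite{KM}. The obstacle is that $\W$ has no Sobolev embedding when $\beta\le d$. We replace it by an embedding for averages over the horizon.

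\subsection{Local limit}
The uniform estimates strengthen the $L^p$ convergence proved in \cite{SD1}.

\begin{corollary}\label{cor:limit}
Fix $\Omega$, $\rho$ and $g\in C^{1,\alpha_0}(\R^d)$. Let the horizons $\eta_n$ satisfy \eqref{A:eta} and \eqref{A:reg} with a common $L$, and let $\sup\eta_n\to0$. Then the minimizers converge in $L^\infty(\Omega)$ to the $p$-harmonic function with boundary values $g$. If $p\ge2$ and \eqref{A:smooth} holds with common $L_j$, they converge in $C^1(\overline\Omega)$.
\end{corollary}

\subsection{Examples}
\textit{Example 1: Horizons.} Every horizon $\delta q(\lambda)$ admitted in \cite{SD1} satisfies \eqref{A:eta}. If $\lambda$ is a smooth regularized distance, then $\delta\lambda^2$ satisfies the conditions on $\eta$ in \eqref{A:reg} and \eqref{A:smooth}, uniformly as $\delta\to0$. So does $\delta\lambda$ if $\lambda\in C^\infty(\overline\Omega)$.

\textit{Example 2: Other integrands.} The energies in \cite{SD1} involve a convex function $\Phi$ of $t=|u(x)-u(y)|/|x-y|$. Suppose that $\Phi\in C^1$ and that $\Phi'(t)$ is comparable to $t^{p-1}$. A minimizer with Lipschitz data $g$ then equals $u_g$ for the kernel $\gamma\,\Phi'(t)/t^{p-1}$, which satisfies \eqref{A:gamma}. The datum that we construct at an irregular point depends on the kernel only through $d,p,\beta,\Lambda$. Hence \Cref{thm:wiener} holds for these energies and Lipschitz data.

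The paper is organized as follows. \Cref{sec:space} collects facts about $\W$, and \Cref{sec:horizon} contains estimates at the scale of the horizon. \Cref{sec:flat} proves the improvement of flatness. \Cref{thm:above} is proved in \Cref{sec:above}, \Cref{thm:global} and \Cref{cor:limit} in \Cref{sec:below}, and \Cref{thm:wiener} in \Cref{sec:wiener}.

\section{Properties of the nonlocal function space}\label{sec:space}
Put $J(t):=|t|^{p-2}t$, $P:=\max\{p,2\}$ and $k(x,y):=\gamma(x,y)+\gamma(y,x)$. For a pair $(x,y)$ write $\Delta f:=f(x)-f(y)$ and $\bar f:=\max\{f(x),f(y)\}$. Define
\[
\Gamma f(x):=\int\gamma|\Delta f|^p\dd y,\qquad\cB(u,f):=\iint\gamma J(\Delta u)\Delta f=\frac12\iint kJ(\Delta u)\Delta f,
\]
with $\Gamma f=0$ on $E$. A \emph{solution} is a bounded $u\in\W$ with $\cB(u,f)=0$ for all $f\in\W_0$. A \emph{subsolution} is a bounded $u\in\W$ with $\cB(u,f)\le0$ for all bounded $0\le f\in\W_0$. A \emph{cutoff for} concentric balls $(B_s,B_t)$ is the radial function equal to $1$ on $B_s$, equal to $0$ outside $B_t$, and linear in between.

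By \eqref{A:eta}, $\frac13\eta(x)\le\eta\le\frac53\eta(x)$ on $B(x,2\eta(x))$. We say that $x$ and $y$ \emph{interact} if $k(x,y)\ne0$. This forces $|x-y|<\frac32\eta(x)$, and so $\int k|x-y|^p\dd y\le C$. For $|z|\le2$ the map $T_zx:=x+\eta(x)z$ is a bi-Lipschitz bijection of $\R^d$. It fixes $E$, and its Jacobian lies in $[\frac13,\frac53]$. Parts (i) and (ii) of the next lemma go back to \cite{SD1}.

\begin{lemma}\label{lem:basic}
{\rm(i)} If $f$ is Lipschitz, then $[f]\le C\|\nabla f\|_{L^p(\Omega)}$.

{\rm(ii)} For $f\in\W$ we have, almost everywhere in $\Omega$,
\begin{equation}\label{eq:K}
\frac{|f-Kf|}\eta+|\nabla Kf|\le\frac C\eta\int_{\supp\psi}|f\circ T_z-f|\dd z\le C(\Gamma f)^{1/p}.
\end{equation}
If $f\in\W_0$, then $Kf\in W^{1,p}_0(\Omega)$ and $\|f\|_{L^p}\le C\operatorname{diam}(\Omega)[f]$.

{\rm(iii)} If $f\in\W$, $h\in\W_0$ and $|f|\le|h|$, then $f\in\W_0$. Lipschitz functions that vanish on $\partial\Omega$ belong to $\W_0$.
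\end{lemma}

\begin{proof}
For (i), integrate $\nabla f$ along $t\mapsto T_{tz}x$ and change variables. For \eqref{eq:K}, differentiate $\int\eta(x)^{-d}\psi(\frac{y-x}{\eta(x)})(f(y)-c)\dd y$ in $x$ and then put $c=f(x)$. Since $K$ preserves compactness of the support, the rest of (ii) follows from the classical Poincar\'e inequality.

For (iii), let $h_n\to h$ in $\W$ with compact supports. The functions $\max\{-|h_n|,\min\{f,|h_n|\}\}$ have compact support, are bounded in $\W$, and tend to $f$ in $L^p$. As $\W$ is reflexive and $\W_0$ is weakly closed, $f\in\W_0$. For the last claim use $(|f|-\frac1n)_+\operatorname{sign}f$ in the same way.
\end{proof}

Thus $u_g$ exists and is unique. If $g_1\le g_2$ on $\partial\Omega$, then $(u_{g_1}-u_{g_2})_+\in\W_0$ by (iii). Testing both equations with this function gives $u_{g_1}\le u_{g_2}$. In particular $u_g$ is bounded, and so it is a solution when $g$ is Lipschitz.

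Let $B$ be an open ball. We say that a bounded $f\in\W$ \emph{equals $c$ on $E\cap B$} if $\varphi(f-c)\in\W_0$ for all Lipschitz $\varphi$ with compact support in $B$. We then extend $f$ and $Kf$ by $c$ to $E\cap B$. By (ii), $Kf\in W^{1,p}(B)$ and $\nabla Kf=0$ on $E\cap B$. By (iii), $F(f)$ equals $F(c)$ on $E\cap B$ for every locally Lipschitz $F$.

\begin{lemma}\label{lem:convex}
If $u$ is a solution and $F:\R\to\R$ is convex, then $F(u)$ is a subsolution.
\end{lemma}

\begin{proof}
By mollifying $J\circ F'$ and using dominated convergence, we may assume that $J\circ F'$ is locally Lipschitz. Convexity gives $J(\Delta F(u))\le J(F'(u(x)))J(\Delta u)$. Multiplying by $f(x)\ge0$ and symmetrizing, we get $\cB(F(u),f)\le\cB(u,J(F'(u))f)=0$.
\end{proof}

We record two pointwise facts. If $w=(u-l)_+$, and $f\ge0$ vanishes wherever $w$ does, then
\begin{equation}\label{eq:trunc}
J(\Delta w)\Delta f\le J(\Delta u)\Delta f.
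\end{equation}
This uses only that $J$ is increasing. Also, for $\varphi\ge0$ and $m\ge1$,
\begin{equation}\label{eq:product}
|\Delta(\varphi^mf)-\bar\varphi^m\Delta f|\le m\,\overline{|f|}\,\bar\varphi^{m-1}|\Delta\varphi|.
\end{equation}

\section{Estimates at the scale of the horizon}\label{sec:horizon}
Assumptions \eqref{A:eta} and \eqref{A:gamma} are invariant under similarities, with $\eta$ scaled as a length. To \emph{normalize at} $x_0\in\Omega$ means to arrange that $x_0=0$ and $\eta(0)=1$. Put $r_*:=1/(100\Lambda)$. After normalizing, for $x\in B_{10r_*}$,
\[
c\,|x-y|^{-\beta}\one_{\{|x-y|\le20r_*\}}\le k(x,y)\le C|x-y|^{-\beta}\one_{B_2}(y).
\]
The following lemma exploits the favorable long-range term, as in \cite{CCV}.

\begin{lemma}\label{lem:growth}
In normalized coordinates, let $u$ be a subsolution with $u\le S$ in $B(x_1,3r)\subset B_{10r_*}$, and let $h>0$. There is $C_*=C_*(d,p,\beta,\Lambda)$ with the following property. If
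\begin{equation}\label{eq:far}
\int_{|y-x|\ge r}k(x,y)J(\Delta u)\dd y\ge C_*h^{p-1}r^{d-\beta}
\end{equation}
for almost every $x\in B(x_1,2r)$ with $u(x)>S-h$, then $u\le S-h/2$ in $B(x_1,r)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the cutoff for $(B(x_1,r),B(x_1,2r))$. For $l\ge0$ test with
\[
w_l:=(u-S+h\varphi-hl)_+\one_{B(x_1,3r)},\qquad A_l:=\{w_l>0\}\subset B(x_1,2r).
\]
Pairs with $|x-y|\ge r$ contribute at least $C_*h^{p-1}r^{d-\beta}\int w_l$. For the other pairs, $J(\Delta u)\Delta w_l\ge J(t-b)t$, where $t=|\Delta w_l|$ and $b=h|x-y|/r$.

If $\beta\le d$, we use $J(t-b)t\ge-b^{p-1}t$ and get $(C_*-C)\int w_0\le0$. So $w_0=0$ for large $C_*$.

If $\beta>d$, we use $J(t-b)t\ge ct^p-Cb^p$. After rescaling to $r=h=1$, this gives
\[
C_*\int w_l+c\iint_{|x-y|<1}\frac{|\Delta w_l|^p}{|x-y|^\beta}\le C|A_l|.
\]
Taking $l=0$ shows that $|A_{1/4}|\le C/C_*$. Let $l\ge\frac14$ and let $C_*$ be large. The ball of measure $2|A_l|$ about any $x\in A_l$ has radius less than $1$, and half of it lies outside $A_l$. So the double integral is at least $c|A_l|^{1-\beta/d}\int w_l^p$. Hence $(l'-l)^p|A_{l'}|\le C|A_l|^{\beta/d}$ for $l'>l\ge\frac14$. Since $\beta/d>1$, De Giorgi's iteration gives $|A_{1/2}|=0$ for large $C_*$.
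\end{proof}

We shall verify \eqref{eq:far} by means of
\begin{equation}\label{eq:Jab}
J(a-b)\ge(a/2)^{p-1}-2b^{p-1},\qquad a,b\ge0.
\end{equation}
Define the \emph{horizon average} $Mf(x):=\fint_{B(0,2)}f(T_zx)\dd z$.

\begin{lemma}\label{lem:sup}
Let $w\ge0$ be a subsolution. In normalized coordinates, for $0<R\le r_*$,
\begin{equation}\label{eq:sup}
\sup_{B_R}w^{p-1}\le CR^{\beta-d}\int_{B_2}\frac{w(y)^{p-1}}{(R+|y|)^\beta}\dd y.
\end{equation}
In particular $w^{p-1}\le CM(w^{p-1})$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Write the right-hand side as $CY^{p-1}$. Let $R\le s<t\le2R$, $r=(t-s)/3$, $S=\sup_{B_t}w$ and $x_1\in B_s$. By \eqref{eq:Jab}, the integral in \eqref{eq:far} is at least $r^{d-\beta}(cS^{p-1}-C(R/r)^dY^{p-1})$ wherever $w(x)>S/2$. So either $S^{p-1}\le C(R/r)^dY^{p-1}$, or \Cref{lem:growth} applies with $h=\theta S$ for a small fixed $\theta$. In both cases
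\[
\sup_{B_s}w\le(1-\tfrac\theta2)\sup_{B_t}w+C\big(R/(t-s)\big)^{d/(p-1)}Y.
\]
The iteration lemma \cite[Lemma 6.1]{Giusti} removes the first term on the right.
\end{proof}

\begin{lemma}\label{lem:harnack}
Let $x_0\in\Omega$, and let $v$ be a solution with $v\ge0$ in $\Omega\cap B(x_0,25\eta(x_0))$. Then $\sup v\le C\inf v$ on $B(x_0,2\eta(x_0))$.
\end{lemma}

\begin{proof}
Put $B^x:=B(x,r_*\eta(x))$, $i(x):=\inf_{B^x}v$ and $a(x):=(\fint_{B^x}v^{p-1})^{1/(p-1)}$, so that $a\ge i$. Normalize at $x$, and apply \Cref{lem:growth} to $-v$ with $x_1=0$, $r=r_*$ and $S=0$. By \eqref{eq:Jab}, the integral in \eqref{eq:far} is at least $c\int_{B_{10r_*}\setminus B_{3r_*}}v^{p-1}-Ch^{p-1}$. Hence
\begin{equation}\label{eq:link}
i(x)\ge c\,a(y)\qquad\text{whenever }5r_*\eta(x)\le|x-y|\le8r_*\eta(x).
\end{equation}
If $x'\in B^x$ and $|y-x|=\frac{13}2r_*\eta(x)$, then \eqref{eq:link} applies to both $(x,y)$ and $(y,x')$. Chaining along segments gives $a(y)\le Ci(x)$ and $a(x)\le Ci(y)$ for $|x-y|\le2\eta(x)$. A covering and \Cref{lem:sup} for $v_+$ then give $\sup_{B^x}v\le Ci(x)$. Using these bounds for $x\in B(x_0,2\eta(x_0))$ proves the claim. Every point involved is reached from $x_0$ in at most four steps of length at most $2\eta$, and so lies in $B(x_0,25\eta(x_0))$.
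\end{proof}

\section{Improvement of flatness}\label{sec:flat}
In this section $\gamma$ is given by \eqref{eq:kernel}, $|D^2\eta|\le L$ in $\Omega$, and $u=u_g$ with $g$ Lipschitz. Constants do not depend on $\Omega$, $\eta$ or $g$. Put $\omega:=z/|z|$ and
\[
Df(x,z):=\frac{f(T_zx)-f(x)}{\eta(x)|z|},\qquad\dd\nu:=\rho(|z|)|z|^{p-\beta}\dd z.
\]
Then $\nu$ is a finite radial measure, and $\cB(u,f)=\int_\Omega\int J(Du)\,Df\dd\nu\dd x$.

\subsection{The operator on smooth functions}
If $y=T_zx$, then $\eta(x)\det\nabla T_z(x)=\eta(x)+\nabla\eta(x)\cdot(y-x)$, which differs from $\eta(y)$ by at most $L\eta(x)^2|z|^2$. For bounded $S$ and compactly supported $f$, a change of variables therefore gives
\begin{equation}\label{eq:parts}
\Big|\int S\,Df(\cdot,z)+\int f\,\frac{S-S\circ T_z^{-1}}{\eta|z|}\Big|\le CL\int|f|\,|S\circ T_z^{-1}|.
\end{equation}
In particular, for affine $\ell$ and $f\in\W_0$,
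\begin{equation}\label{eq:affine}
|\cB(\ell,f)|\le CL|\nabla\ell|^{p-1}\|f\|_{L^1}.
\end{equation}

\begin{lemma}\label{lem:barrier}
There exist $c_0>0$ and $N\ge1$ with the following property. Let $0\in\partial\Omega$, and let $0\le f\in\W_0$ vanish outside $B_{1/4}$. Let $\phi=\ell+\chi$, where $\ell$ is affine with gradient $a\ne0$, $\chi$ is smooth, and $\|\chi\|_{C^2(B_1)}\le c_0|a|$. Then
\begin{equation}\label{eq:bar1}
|\cB(\phi,f)|\le C|a|^{p-2}\big(\|\chi\|_{C^2(B_1)}+L|a|\big)\int f.
\end{equation}
If $\chi=\kappa(Nx_d^2-|x-x_1|^2)$ with $\kappa>0$, then
\begin{equation}\label{eq:bar2}
\cB(\phi,f)\le|a|^{p-2}(CL|a|-\kappa)\int f.
\end{equation}
\end{lemma}

\begin{proof}
By the approximation in \Cref{lem:basic}(iii), we may assume that $f$ has compact support in $\Omega$. Let $D^+=D\phi(y,z)$ and $D^-=D\phi(T_z^{-1}y,z)$. These are consecutive difference quotients along one line. So $(D^+-D^-)/(\eta(y)|z|)$ equals $\partial_\omega^2\phi(\xi)$ at some $\xi\in B_1$, times a factor comparable to $1$. By \eqref{eq:parts},
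\[
\cB(\phi,f)=-\int f(y)\int w(y,z)\,\partial_\omega^2\chi(\xi)\dd\nu\dd y+O\Big(L|a|^{p-1}\int f\Big),
\]
where $w$ is comparable to $(|D^+|+|D^-|)^{p-2}$. For small $c_0$ we have $w\ge c|a|^{p-2}$ when $|a\cdot\omega|\ge|a|/2$. Also $\int w\dd\nu\le C|a|^{p-2}$. This is clear if $p\ge2$. If $p<2$, it holds because $p-2>-1$ and, for fixed $|z|$, the function $\omega\mapsto D^+/|a|$ is $C^1$-close on the sphere to $a\cdot\omega/|a|$. This proves \eqref{eq:bar1}. In the second case $\partial_\omega^2\chi=2\kappa(N\omega_d^2-1)$, and \eqref{eq:bar2} follows for large $N$.
\end{proof}

\subsection{Flatness}
For $\sigma\in[0,1]$ let $\Psi_\sigma(t):=t^2(1+\sigma t)^{p-2}$, $t\ge0$. These functions are convex and uniformly doubling. Let $B=B(x_0,r)$, let $\eps>0$, let $\ell$ be affine, and put $\sigma:=\eps/(\eps+|\nabla\ell|)$. We say that $u$ is \emph{$(\eps,\ell)$-flat in $B$} if
\[
\frac1{|B|}\int_{B\cap\Omega}\Psi_\sigma\Big(\frac{|u-\ell|}{\eps r}\Big)\le2^p.
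\]
It is \emph{uniformly} $(\eps,\ell)$-flat if $|u-\ell|\le\eps r$ in $B\cap\Omega$, which is a stronger condition.

The triple $(B,\eps,\ell)$ is \emph{$\iota$-admissible} if $Lr\le\iota\sigma$ and one of the following holds:
\begin{enumerate}
\item[(I)] $B\subset\Omega$.
\item[(II)] $x_0\in\partial\Omega$, $|g-\ell|\le\iota\eps r$ on $B\cap\partial\Omega$, and, in orthonormal coordinates centered at $x_0$, $B\cap\{x_d>\iota r\}\subset B\cap\Omega\subset\{x_d>-\iota r\}$.
\end{enumerate}
Fix $\theta_1:=2^{-1/\alpha_0}$. An \emph{$\iota$-improvement} is a pair $(\theta,\ell')$ with $\theta\in[\iota,\theta_1]$, $\ell'$ affine and $\sup_B|\ell'-\ell|\le\eps r/\iota$. In case (II) we also require $\ell'-\ell$ to be a multiple of $x_d$.

\subsection{Small horizons}

\begin{proposition}\label{prop:small}
There is $\iota_0>0$ with the following property. Let $(B,\eps,\ell)$ be $\iota_0$-admissible, let $\eta\le\iota_0r$ in $B$, and let $u$ be $(\eps,\ell)$-flat in $B$. Then $u$ is $(\eps/2,\ell')$-flat in $B(x_0,\theta r)$ for some $\iota_0$-improvement $(\theta,\ell')$.
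\end{proposition}

\begin{proof}
Suppose that the claim fails for $\iota_0=1/n$ and every $n$. By scaling, we may take $B=B_1$ and $\eps=1$, with the same case for all $n$. Put $v_n=u_n-\ell_n$ in $\Omega_n$ and $v_n=0$ elsewhere. Write $\nabla\ell_n=b_n=|b_n|e_n$ with $|e_n|=1$, and $\Psi_n=\Psi_{\sigma_n}$. Along a subsequence $e_n\to e$ and $\sigma_n\to\sigma$. Let $G=B_{1/2}$ in case (I), and $G=B_{1/2}\cap\{x_d>0\}$ in case (II).

\textit{Step 1: The shifted equation.} Suppressing the dependence on $\omega$, set
\[
A_n(t):=\sigma_n^{p-2}\big(J(b_n\cdot\omega+t)-J(b_n\cdot\omega)\big),\qquad H_n(t):=\sigma_n^{p-2}(|b_n\cdot\omega|+|t|)^{p-2}t^2.
\]
Since $L_n\le\sigma_n/n$, \eqref{eq:affine} gives
\begin{equation}\label{eq:shifted}
\Big|\iint A_n(Dv_n)Df\dd\nu\dd x\Big|\le\frac Cn\|f\|_{L^1},\qquad f\in\W_0.
\end{equation}
The function $A_n$ is increasing, and $tA_n(t)$ is comparable to $H_n(t)$. Distinguishing cases by the size of $|s/t|$, we find for $0<\lambda\le1$
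\begin{equation}\label{eq:young}
|A_n(t)s|\le\lambda H_n(t)+C\lambda^{1-P}H_n(s),\qquad|A_n(t)s|\le\lambda H_n(s)+C_\lambda H_n(t).
\end{equation}
For $|t|\ge1$, the number $\sigma_n(|b_n|+|t|)$ is comparable to $1+\sigma_n|t|$. With $W_n:=|e_n\cdot\omega|^{-(2-p)_+}$, it follows that
\begin{equation}\label{eq:compare}
H_n(t)\le CW_n(1+\Psi_n(|t|)),\qquad\Psi_n(|t|)\le C_\lambda(1+H_n(t))\ \text{ if }|e_n\cdot\omega|\ge\lambda.
\end{equation}
The $W_n$ are rotations of one $\nu$-integrable function, so they are equi-integrable.

\textit{Step 2: Energy bounds.} Let $\zeta$ be the cutoff for $(B_{1/2},B_{3/4})$, and let $w_n^\pm:=(\pm v_n-\frac1n)_+$. By \Cref{lem:basic}(iii), $w_n^\pm$ equals $0$ on $E_n\cap B_1$. Test \eqref{eq:shifted} with $\pm\zeta^Pw_n^\pm$. We use \eqref{eq:trunc} with $A_n$ in place of $J$, then \eqref{eq:product}, and then the first inequality in \eqref{eq:young} with $\lambda=c\bar\zeta$. By \eqref{eq:compare}, this gives
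\begin{equation}\label{eq:cacc}
\int_{B_{1/2}\cap\Omega_n}\int H_n(Dw_n^\pm)\dd\nu\dd x\le C\int_{B_1}\big(1+\Psi_n(|v_n|)\big)\le C.
\end{equation}
The same argument applies to $(\pm v_n)_+$ with a cutoff supported in $G$. So $\int_{G'}\int H_n(Dv_n)\dd\nu\dd x$ is bounded for every $G'\Subset G$.

\textit{Step 3: Compactness.} In the definition of $K$, take $\psi$ supported in the open cone $\{e\cdot z>\frac34|z|\}$. Put $\tilde v_n:=K(w_n^+-w_n^-)\in W^{1,p}(B_{1/2})$. Recall that $\eta_n\le1/n$. By \eqref{eq:K}, Jensen's inequality, \eqref{eq:compare} and \eqref{eq:cacc},
\[
\int_{B_{1/2}}\Psi_n(|\nabla\tilde v_n|)\le C,\qquad\int_{B_{1/2}}\Psi_n(|v_n-\tilde v_n|)\le\frac Cn.
\]
Thus, along a subsequence, $\tilde v_n\rightharpoonup v$ in $W^{1,\min\{p,2\}}(B_{1/2})$, and $v_n\to v$ in $L^1(B_{1/2})$ and almost everywhere. In case (II), $v=0$ on $\{x_d<0\}$.

Since $\Psi_n'(s)t\le C(\Psi_n(s)+\Psi_n(t))$, the functions $\Psi_n(|\tilde v_n|)$ are bounded in $W^{1,1}$. Hence
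\begin{equation}\label{eq:equi}
\Psi_n(|v_n|)\text{ is equi-integrable on }B_{1/2}.
\end{equation}
The convex functions $\Psi_n$ converge to $\Psi_\sigma$ in $C^1_{\rm loc}$, so $\int_{B_{1/2}}\Psi_\sigma(|\nabla v|)\le C$. Thus $v\in W^{1,p_*}(B_{1/2})$, where $p_*=p$ if $\sigma>0$ and $p_*=2$ if $\sigma=0$.

Let $Z_\lambda:=\{z:|e\cdot\omega|\ge\lambda\}$ and $G'\Subset G$. We claim that
\begin{equation}\label{eq:weak}
Dv_n\rightharpoonup\nabla v\cdot\omega\quad\text{in }L^{\min\{p,2\}}(G'\times Z_\lambda;\dd x\dd\nu).
\end{equation}
The sequence is bounded there by \eqref{eq:compare}. For $\xi\in C_c^\infty(G)$ we have $\xi Dv_n=D(\xi v_n)-(v_n\circ T_z)D\xi$. By \eqref{eq:parts} with $S=1$, $\int\xi Dv_n\dd x\to-\int v\,\nabla\xi\cdot\omega\dd x$ uniformly in $z$. This identifies the limit.

\textit{Step 4: The limit equation.} For $e\cdot\omega\ne0$ we have $A_n\to A$ and $H_n\to H$, locally uniformly in $t$. If $\sigma>0$, then $b_n\to b$, and $A,H$ are given by the same formulas with $\sigma,b$. If $\sigma=0$, then $A(t)=(p-1)|e\cdot\omega|^{p-2}t$ and $H(t)=|e\cdot\omega|^{p-2}t^2$. Put $\mathcal A(a):=\int A(a\cdot\omega)\,\omega\dd\nu$.

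We use Minty's argument. Let $0\le\zeta\in C_c^\infty(G)$, let $\phi\in C^\infty(\R^d)$, and set $f_n=v_n-\phi$. Let $G'\Subset G$ be a neighborhood of $\supp\nabla\zeta$. By monotonicity, and by \eqref{eq:shifted} tested with $\zeta f_n$,
\[
\iint\zeta A_n(D\phi)Df_n\le\iint\zeta A_n(Dv_n)Df_n=-\iint A_n(Dv_n)(f_n\circ T_z)D\zeta+o(1).
\]
On the left, the part with $z\notin Z_\lambda$ tends to zero with $\lambda$, uniformly for large $n$. This follows from the second inequality in \eqref{eq:young} and the equi-integrability of $W_n$. On $Z_\lambda$, the factor $\zeta A_n(D\phi)$ converges uniformly and \eqref{eq:weak} applies. On the right we use the first inequality in \eqref{eq:young}, and then \eqref{eq:compare}, \eqref{eq:equi} and Vitali's theorem. For all $\lambda\in(0,1]$ we obtain
\[
\int\zeta\,\mathcal A(\nabla\phi)\cdot\nabla(v-\phi)\le C\lambda+C_\lambda\int_{G'}\int H(v-\phi)\dd\nu\dd x,
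\]
with constants independent of $\phi$. By density this holds for all $\phi\in W^{1,p_*}(G)$.

Given $\xi\in C_c^\infty(G)$, choose $\zeta=1$ near $\supp\xi$, and choose $G'$ disjoint from $\supp\xi$. For $\phi=v-t\xi$ the last term vanishes. Let $\lambda\to0$, divide by $t>0$, and let $t\to0$. As $\xi$ is arbitrary, $\operatorname{div}\mathcal A(\nabla v)=0$ in $G$.

\textit{Step 5: Conclusion.} If $\sigma=0$, this is a linear elliptic equation with constant coefficients. If $\sigma>0$, then $b\cdot x+v$ is $p$-harmonic, because $\int J(a\cdot\omega)\omega\dd\nu=c|a|^{p-2}a$. A $p$-harmonic function is $C^1$ in the interior \cite{Tolk}, and also up to a flat boundary portion on which its trace is affine \cite{Lieb}. So in all cases $v|_G$ has a first-order Taylor polynomial $Q$ at $0$. In case (II), $Q$ is a multiple of $x_d$.

Put $\ell_n'=\ell_n+Q$. The parameter $\sigma_n'$ of $(\frac12,\ell_n')$ is comparable to $\sigma_n$, with constants depending only on $Q$. By \eqref{eq:equi},
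\[
\limsup_{n\to\infty}\frac1{|B_\theta|}\int_{B_\theta\cap\Omega_n}\Psi_{\sigma_n'}\Big(\frac{2|u_n-\ell_n'|}\theta\Big)\le\frac{C_Q}{|B_\theta|}\int_{B_\theta\cap G}\Psi_\sigma\Big(\frac{2|v-Q|}\theta\Big).
\]
The right-hand side is less than $1$ for some $\theta\le\theta_1$. For large $n$, $(\theta,\ell_n')$ is a $\frac1n$-improvement. This is a contradiction.
\end{proof}

\subsection{Horizons comparable to the distance}

\begin{proposition}\label{prop:large}
There is $\iota_1\in(0,\iota_0)$ with the following property. Let $(B,\eps,\ell)$ be $\iota_1$-admissible of type {\rm(II)}, let $\eta\ge\frac12\iota_0x_d-\iota_1r$ in $B\cap\Omega$, and let $u$ be uniformly $(\eps,\ell)$-flat in $B$. Then $u$ is uniformly $(\eps/2,\ell')$-flat in $B(x_0,\theta r)$ for some $\iota_1$-improvement $(\theta,\ell')$.
\end{proposition}

\begin{proof}
Scale so that $B=B_1$ and $\eps=1$. Let $o(1)$ denote constants that tend to zero with $\iota_1$. Put $\ell_\lambda:=\ell+\lambda x_d$. For bounded $\lambda$ we have $L(1+|\nabla\ell_\lambda|)=o(1)$, and $|g-\ell_\lambda|\le o(1)$ on $\partial\Omega\cap B_1$. These facts and the hypotheses on $\Omega$ and $\eta$ persist under rescaling by a fixed factor. Below, $\kappa>0$ is fixed before $\iota_1$ is chosen.

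\textit{Step 1: If $u\ge\ell_\lambda-\kappa$ in $\Omega\cap B_1$, then $u\ge\ell_{\lambda-C_1\kappa}-o(1)$ in $\Omega\cap B_{1/8}$.}

Choose $\mu\in\{C_1/2,C_1\}$ with $|\nabla\ell_{\lambda-\mu\kappa}|\ge C_1\kappa/4$. For $x_1\in B_{1/8}\cap\{x_d=0\}$ let
\[
\phi:=\ell_{\lambda-\mu\kappa}+64\kappa(Nx_d^2-|x-x_1|^2)-o(1).
\]
If $C_1$ is large, \Cref{lem:barrier} applies. For a suitable $o(1)$ we have $\phi\le g$ on $\partial\Omega\cap B_1$, and $\phi\le u$ in $\Omega\cap B_1\setminus B_{1/4}$. So $f:=(\phi-u)_+\one_{B_1}\in\W_0$. Monotonicity gives $\cB(\phi,f)\ge\cB(u,f)=0$, and then \eqref{eq:bar2} forces $f=0$. Letting $x_1$ vary proves the claim.

\textit{Step 2: Let $B^*$ be the ball of radius $\frac1{80}$ about $(0,\dots,0,\frac1{40})$, and let $0<t\le\frac1{80}$. If $u\ge\ell_\lambda-o(1)$ in $\Omega\cap B_1$ and $u\ge\ell_{\lambda+\kappa/2}$ on half of $B^*$, then $u\ge\ell_\lambda+c_t\kappa$ in $B_{1/20}\cap\{x_d\ge t\}$. Here $c_t\in(0,1)$ is independent of $\lambda$ and $\kappa$.}

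Let $\tilde\ell=\ell_\lambda-o(1)$ be the affine lower bound, and let $a$ be its gradient. Let $x\in B_{1/10}$ with $x_d\ge t/2$, so that $\eta(x)\ge\iota_0t/8$. Suppose that $u-\tilde\ell\ge s>0$ on a set
\[
X\subset B(x,10r_*\eta(x))\setminus B(x,3r_*\eta(x)),\qquad|X|\ge m_0.
\]
We show that $u-\tilde\ell\ge c(t,m_0)s$ on $B(x,r_*\eta(x))$. The claim then follows by the chaining used after \eqref{eq:link}, in a number of steps bounded in terms of $t$.

By homogeneity take $s=1$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B(x,r_*\eta(x))$, and supported in the double ball. Let $h>0$ be small.

Suppose first that $c_0|a|<h\|\zeta\|_{C^2}$. \Cref{lem:harnack}, applied to $u-\inf_{B_1}\tilde\ell$, gives $u-\tilde\ell\ge c-2|a|\ge c/2$ on $B(x,2\eta(x))$.

Otherwise put $\phi=\tilde\ell+h\zeta$ and $f=(\phi-u)_+\one_{B_1}$. The integrand of $\cB(\phi,f)-\cB(u,f)$ is nonnegative. For a pair $(x',y)$ with $f(x')>0$ and $y\in X$ we have $\Delta\phi-\Delta u\ge1$, and hence $J(\Delta\phi)-J(\Delta u)\ge c(1+|a\cdot(x'-y)|)^{p-2}$. At least half of $X$ lies outside any slab of width $cm_0$. Together with \eqref{eq:bar1} and $|a|\ge ch$, this gives
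\[
c(1+|a|)^{p-2}\int f\le C|a|^{p-2}(h+o(1))\int f\le Ch^{\min\{1,p-1\}}(1+|a|)^{p-2}\int f.
\]
So $f=0$ for small $h$, as required.

\textit{Step 3: Iteration.} Suppose that $\ell_\lambda-o(1)\le u\le\ell_{\lambda+\kappa}+o(1)$ in $\Omega\cap B_1$. Replacing $u$ by $-u$ if necessary, we may apply Step 2. It gives $u\ge\ell_{\lambda+c_t\kappa}-2c_t\kappa t$ in $\Omega\cap B_{1/20}$. Take $t=1/(80C_1)$ and apply Step 1 in $B_{1/20}$. We get $u\ge\ell_{\lambda+c_t\kappa/2}-o(1)$ in $\Omega\cap B_{1/160}$. So the gap between the two slopes shrinks by the factor $1-c_t/2$.

By Step 1, we can start in $B_{1/8}$ with gap $2C_1$. After a fixed number of steps the gap is at most $\frac12$ in some $B_\theta$ with $\theta\le\theta_1$. For the middle slope $\lambda$ we then have $|u-\ell_\lambda|\le\theta/4+o(1)\le\theta/2$ in $\Omega\cap B_\theta$, once $\iota_1$ is small.
\end{proof}

\section{Gradient estimates above the horizon}\label{sec:above}
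Assume \eqref{A:reg}. Let $u=u_g$ with $\|g\|_{C^{1,\alpha_0}}\le1$, so that $|u|\le1$.

\begin{proposition}\label{prop:camp}
There is $\alpha_1\in(0,1]$ such that for each $x\in\Omega$ there is an affine $\ell_x$ with $|\ell_x(x)|+|\nabla\ell_x|\le C$ and
\begin{equation}\label{eq:camp}
\Big(t^{-d}\int_{\Omega\cap B(x,t)}|u-\ell_x|^p\Big)^{1/p}\le Ct^{1+\alpha_1}\qquad\text{for all }t\ge\eta(x).
\end{equation}
\end{proposition}

\begin{proof}
Let $r_0\le1$ be small, and put $\eps_0=3/r_0$ and $\eps_j=2^{-j}\eps_0$. In Steps 1 and 2 the constants do not depend on $r_0$.

\textit{Step 1: Boundary points.} Center the coordinates at $x_0\in\partial\Omega$, with the $x_d$-axis along the inner normal. Then $|\eta-\delta x_d|\le C|x|^2$ in $\Omega\cap B_{r_0}$, where $\delta=|\nabla\eta(x_0)|$. If $\delta\le\iota_0/2$ we iterate \Cref{prop:small}, and otherwise \Cref{prop:large}. We start from the Taylor polynomial $\ell_0$ of $g$, for which $u$ is uniformly $(\eps_0,\ell_0)$-flat in $B_{r_0}$.

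After $j$ steps, $u$ is $(\eps_j,\ell_j)$-flat in $B_{r_j}$, uniformly so in the second case. Moreover $r_j^{\alpha_0}\le2^{-j}r_0^{\alpha_0}$, and $\ell_j-\ell_0=\lambda_jx_d$ with $|\lambda_j|\le2\eps_0/\iota_1$. Hence $\sigma_j\ge c2^{-j}$ and $Lr_j\le Cr_0\sigma_j$. On $\partial\Omega\cap B_{r_j}$ we have $|x_d|\le Cr_j^{1+\alpha_0}$, and so
\[
|g-\ell_j|\le C\eps_0r_j^{1+\alpha_0}\le Cr_0^{\alpha_0}\eps_jr_j.
\]
Thus all hypotheses hold at every step if $r_0$ is small.

\textit{Step 2: Interior points.} Let $d_x=\dist(x,\partial\Omega)$. If $2d_x>r_0$, we start from $B(x,r_0/2)$, where $u$ is $(\eps_0,0)$-flat. Otherwise, run Step 1 at a nearest boundary point up to the last $j$ with $r_j\ge2d_x$. Then $B(x,d_x)\subset B(x_0,r_j)$ and $d_x\ge\iota_1r_j/2$. We have $\Psi_{\sigma'}(t/N')\le\Psi_\sigma(t)/N'$ for $N'\ge1$ and $\sigma\le\sigma'\le N'\sigma$. So $u$ is $(N'\eps_j,\ell_j)$-flat in $B(x,d_x)$ for a fixed $N'$.

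We continue with case (I) of \Cref{prop:small}, on balls centered at $x$. As in Step 1, $Lr\le\iota_0\sigma/2$ at every step if $r_0$ is small. Since $\eta\ge0$ on $B(x,r)\subset\Omega$, Taylor's formula gives $r|\nabla\eta(x)|\le\eta(x)+Lr^2/2$. So $\eta\le2\eta(x)+Lr^2$ on $B(x,r)$, and the proposition applies whenever $r\ge4\eta(x)/\iota_0$. We stop at the first radius for which this fails, and let $\ell_x$ be the last affine function.

\textit{Step 3: Summation.} Now fix $r_0$. We have a nested chain of balls in which consecutive radii are comparable. A ball $B$ of radius $r$ in the chain contains $B(x,r/2)$. Its parameters $(\eps,\ell)$ satisfy $\eps\le Cr^{\alpha'}$, where $\iota_1^{\alpha'}=\frac12$. Summing a geometric series gives $\sup_B|\ell-\ell_x|\le C\eps r$. Since $\eps+|\nabla\ell|\le C$, flatness implies
\[
r^{-d-p}\int_{B\cap\Omega}|u-\ell|^p\le C\eps^{\min\{p,2\}}.
\]
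For $\eta(x)\le t\le r_0/4$, the ball $B(x,t)$ lies in a ball of the chain of radius at most $Ct$. This gives \eqref{eq:camp} with $\alpha_1=\alpha'\min\{1,2/p\}$. For $t>r_0/4$ the estimate is trivial.
\end{proof}

Since $\Omega$ is a Lipschitz domain, comparing \eqref{eq:camp} at two points gives
\begin{equation}\label{eq:slopes}
|\nabla\ell_x-\nabla\ell_y|\le C(|x-y|+\eta(x))^{\alpha_1}.
\end{equation}

\begin{proof}[Proof of \Cref{thm:above}]
As $\psi$ is even, $K\ell_x=\ell_x$. By \eqref{eq:camp}, the derivatives of $Ku-\ell_x$ of order $j=0,1,2$ are bounded by $C\eta(x)^{1+\alpha_1-j}$ on $B(x,\eta(x)/2)$. With \eqref{eq:slopes}, this bounds $Ku$ in $C^{1,\alpha_1}(\overline\Omega)$. It remains to show that $|u(x)-\ell_x(x)|\le C\eta(x)^{1+\alpha}$ at Lebesgue points.

Put $\eps=\eta(x)^{\alpha_1}$. Normalize at $x$, subtract $\ell_x(x)$ from $u$ and $\ell_x$, and divide both by $\eta(x)$. Then $u=\ell+v$, where $\ell$ is linear and
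\begin{equation}\label{eq:normalized}
|\nabla\ell|\le C,\qquad\|v\|_{L^p(\Omega\cap B_6)}\le C\eps,\qquad L\le C\eps,\qquad\sup_{B_2}|v|\le C.
\end{equation}
The last bound follows from the first two and \Cref{lem:sup} for $|u|$. We must bound $|v(0)|$ by a power of $\eps$, and may assume that $\eps$ is small.

If $\beta>d$, apply \eqref{eq:sup} to $|u|$, and use $|u(y)|\le C|y|+|v(y)|$. For $0<\vartheta<\min\{p-1,\beta-d\}$ we get $|v(0)|^{p-1}\le CR^\vartheta+CR^{-d}\eps^{p-1}$. Take $R=\eps^{(p-1)/(2d)}$.

If $\beta\le d$, let $0<h<1$ and $f(y):=(v(y)-h-C'|y|)_+\one_{B_2}(y)$. For large $C'$, $f$ vanishes outside $B_{r_*}$. By \eqref{eq:affine}, $\cB(u,f)-\cB(\ell,f)\le C\eps\int f$. Split the pairs $(y,y')$ at distance $r=\eps^{1/(2d)}$.

For near pairs with $\Delta f>0$ we have $J(\Delta u)-J(\Delta\ell)\ge-C|y-y'|^{p-1}$. So the near pairs contribute at least $-Cr^{p-1}\int f$. For far pairs with $f(y)>0$ and $v(y')\le h/2$ we have $J(\Delta u)-J(\Delta\ell)\ge ch^{P-1}$. The remaining $y'\in B_2$ form a set of measure at most $C\eps/h$. Since $r^{-\beta}\le\eps^{-1/2}$,
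\[
\big(ch^{P-1}-C\eps^{(p-1)/(2d)}-C\eps^{1/2}/h\big)\int f\le0.
\]
If $h$ is a small power of $\eps$, then $f=0$ and $v(0)\le h$. The same argument applies to $-u$.
\end{proof}

\section{Gradient estimates below the horizon}\label{sec:below}
In the first two subsections we assume \eqref{A:reg} and \eqref{A:smooth}. Since $\beta<d$, a solution satisfies
\begin{equation}\label{eq:pointwise}
F(x,u(x))=0\ \text{ a.e. in }\Omega,\qquad F(x,t):=\int J(t-u(y))k(x,y)\dd y.
\end{equation}
In normalized coordinates and for $x\in B_{10r_*}$, we have $k(x,y)=a(x,y)|x-y|^{-\beta}$, where $a$ has bounded derivatives of all orders. The Landau--Kolmogorov inequality on $[t,\infty)$ and the monotonicity of $\rho$ give $|\rho'(t)|\le C_j\rho(t)^{1-1/j}$. So $\rho^{1/j}$ is Lipschitz for every $j$, and
\begin{equation}\label{eq:amp}
a(x,y)\le C_j\big(a(x',y)+|x-x'|^j\big).
\end{equation}

\subsection{The degenerate case}

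\begin{lemma}\label{lem:below}
Let $p\ge2$. In normalized coordinates, let $u$ be a solution with $|u|\le1$ in $B_2$. Then $\|u\|_{C^{1,\alpha_2}(B_{r_*})}\le C$, where $\alpha_2=\alpha_2(d,p,\beta)>0$.
\end{lemma}

\begin{proof}
\textit{Step 1: A bound that degenerates polynomially.} The map $f\mapsto\int k(\cdot,y)f(y)\dd y$ is a pseudodifferential operator of order at most $\beta-d$. Fix $0<\epsilon<\min\{1,d-\beta\}$. Locally, this map sends $L^\infty$ into $C^\epsilon$, and it sends $C^s$ into $C^{s+\epsilon}$ for $0<s<1$, $s+\epsilon\ne1$ \cite[Chapter VI]{Stein}. Moreover $F(x,t)-F(x,t')\ge c(t-t')^{p-1}$ for $t>t'$. So $u$ is bounded in $C^{\epsilon/(p-1)}(B_{9r_*})$, and \eqref{eq:pointwise} holds everywhere in that ball.

Let $\lambda:=\osc_{B_{9r_*}}u$, which we may assume is positive. By H\"older continuity, for every $t$ we have $|u-t|\ge\lambda/4$ on a subset of $B_{9r_*}$ of measure $c\lambda^{d(p-1)/\epsilon}$. So there is $N=N(d,p,\beta)$ with
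\begin{equation}\label{eq:G}
\partial_tF(x,t)\ge c\int_{B_{9r_*}}|t-u|^{p-2}\ge c\lambda^N,\qquad x\in B_{9r_*}.
\end{equation}
Thus $|u(x)-u(x')|\le C\lambda^{-N}\sup_{|t|\le1}|F(x,t)-F(x',t)|$. Since $J$ is locally Lipschitz, we can alternate this bound with the smoothing property. After finitely many steps, $F(\cdot,t)$ is bounded in a H\"older class of order greater than $1$ by a negative power of $\lambda$. The derivative $\partial_tF$ is jointly H\"older continuous, and $\nabla_xF$ is H\"older continuous in $t$ by interpolation. The implicit function theorem gives, for some $\alpha'>0$ and a larger $N$,
\begin{equation}\label{eq:crude}
\|u\|_{C^{1,\alpha'}(B_{4r_*})}\le C\lambda^{-N}.
\end{equation}
If $p=2$ we can take $N=0$. So assume that $p>2$ and that $\lambda$ is small. We shall prove that
\begin{equation}\label{eq:smallgrad}
|\nabla u|\le C\lambda^{1/2}\quad\text{in }B_{r_*}.
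\end{equation}
A weighted geometric mean of \eqref{eq:crude} and \eqref{eq:smallgrad} then gives the lemma, with $\alpha_2=\alpha'/(2N+1)$.

\textit{Step 2: The exterior contribution.} Put $s=\lambda^\vartheta$, where $\vartheta>0$ is chosen at the end. The exponents $n_1,n_2,n_3$ below do not depend on $\vartheta$. The large integers $j,I$, the constants, and the required smallness of $\lambda$ may depend on it. Fix $x_0\in B_{3r_*}$, and put
\[
t_0=u(x_0),\qquad G_0=\partial_tF(x_0,t_0),\qquad\varpi(r)=\sup_{B(x_0,r)}|u-t_0|.
\]
By \eqref{eq:G}, $G_0\ge cs^{N/\vartheta}$. For $s\le r\le4^Is$ and $x\in B(x_0,2r)$ let
\[
f_r(x):=\int_{|y-x_0|>4r}J(t_0-u(y))k(x,y)\dd y.
\]
On this domain of integration $|x-y|$ is comparable to $|x_0-y|$. So \eqref{eq:amp} gives
\[
\int_{|y-x_0|>4r}|t_0-u(y)|^{p-2}k(x,y)\dd y\le C(G_0+s^j)\le CG_0.
\]
Subtracting $F(x,u(x))=0$ from $f_r(x)$, we obtain
\[
|f_r(x)|\le C\varpi(4r)\Big(G_0+|u(x)-t_0|^{p-2}+\int_{B(x_0,4r)}|u(y)-t_0|^{p-2}k(x,y)\dd y\Big).
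\]
By the first inequality in \eqref{eq:G}, $\int_{B(x_0,2r)}|f_r|\le C\varpi(4r)G_0$. The derivatives of $f_r$ of order $j$ are bounded by $Cs^{-j}$. Interpolating between these bounds on balls of radius $s^2$ gives
\begin{equation}\label{eq:fr}
|f_r|+|\nabla f_r|\le Cs^{-2d-2}\varpi(4r)G_0+Cs^{j-2}\qquad\text{in }B(x_0,r).
\end{equation}

\textit{Step 3: The oscillation does not concentrate.} For $x\in B(x_0,r)$,
\[
c|u(x)-t_0|^{p-1}\le|F(x,t_0)|\le|f_r(x)|+Cs^{d-\beta}\varpi(4r)^{p-1}.
\]
By \eqref{eq:fr} with large $j$, and Young's inequality,
\[
\varpi(r)^{p-1}\le Cs^{d-\beta}\varpi(4r)^{p-1}+C(s^{-n_1}G_0)^{(p-1)/(p-2)}.
\]
Iterate $I$ times, where $I$ is so large that $s^{I(d-\beta)}\le CG_0^{(p-1)/(p-2)}$. This yields
\begin{equation}\label{eq:nonconc}
\varpi(s)^{p-2}\le Cs^{-n_1}G_0.
\end{equation}

\textit{Step 4: The gradient.} We have $G_0|\nabla u(x_0)|=|\nabla_xF(x_0,t_0)|$. Let $r=s^{n_2}$, where $n_2\ge2$ and $n_2(d-\beta)\ge n_1+1$. Split the integral $F(x,t_0)-f_s(x)$ with a smooth cutoff in $(x-y)/r$. In the part away from the diagonal, differentiate the kernel. In the part near the diagonal, substitute $y=x+z$ before differentiating. With \eqref{eq:fr} and \eqref{eq:G} we get
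\[
G_0|\nabla u(x_0)|\le C\big(s^{-2d-2}+r^{-\beta-1}\big)\lambda G_0+Cr^{d-\beta}\varpi(s)^{p-2}\Big(\lambda+\sup_{B(x_0,s)}|\nabla u|\Big).
\]
By \eqref{eq:nonconc}, for all $x_0\in B_{3r_*}$,
\[
|\nabla u(x_0)|\le Cs^{-n_3}\lambda+Cs\sup_{B(x_0,s)}|\nabla u|.
\]
Take $\vartheta=1/(2n_3)$. Starting in $B_{r_*}$, iterate this inequality $\lceil(N+1)/\vartheta\rceil$ times, and bound the last supremum by \eqref{eq:crude}. This proves \eqref{eq:smallgrad}.
\end{proof}

\subsection{Global estimates}

\begin{proof}[Proof of \Cref{thm:global}]
Let $\|g\|_{C^{1,\alpha_0}}\le1$, and suppose first that $p\ge2$. By \Cref{lem:below}, the function $v$ in \eqref{eq:normalized} is bounded in $C^{1,\alpha_2}(B_{r_*})$. Interpolate with its $L^p$ bound and scale back. For some $\alpha_3>0$ and all $y\in B(x,r_*\eta(x))$, we get
\[
|\nabla u(y)-\nabla\ell_x|\le C\eta(x)^{\alpha_3},\qquad|\nabla u(y)-\nabla u(x)|\le C\big(|x-y|/\eta(x)\big)^{\alpha_2}.
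\]
For such $y$ it follows that $|\nabla u(y)-\nabla u(x)|\le C|x-y|^{\alpha_2\alpha_3/(\alpha_2+\alpha_3)}$. For all other $y$ we have $\eta(x)+\eta(y)\le C|x-y|$, and we use the first bound together with \eqref{eq:slopes}.

Now let $p<2$. By \Cref{thm:above}, $|u(x)-u(y)|\le C(|x-y|+\eta(x))$ for $x,y$ outside a null set. Fix $h\in\R^d\setminus\{0\}$, and let $Q$ be the supremum of $u(x+h)-u(x)$ over $x,x+h\in\Omega$. We show that $Q\le C|h|$, and may assume that $Q>C'|h|$ with $C'$ large.

For $0<\tau<Q/2$ choose $x$ with $u(x+h)-u(x)>Q-\tau$, such that \eqref{eq:pointwise} and the previous bound hold at $x$ and $x+h$. Then $|h|\le r_*\eta(x)$. Normalize at $x$, scaling $u$ as a length, so that $\osc_{B_2}u\le C$. Split $k=k_0+k_1$ with a smooth cutoff in $(x-y)/r_*$, where $k_0$ carries the singularity. Then
\[
|k_0(x+h,x+h+z)-k_0(x,x+z)|\le C|h||z|^{-\beta},\qquad|k_1(x+h,y)-k_1(x,y)|\le C|h|.
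\]
Subtracting the equations at $x+h$ and $x$ gives
\begin{align*}
C|h|&\ge\int\big[J(u(x+h)-u(x+h+z))-J(u(x)-u(x+z))\big]k_0(x,x+z)\dd z\\
&\quad+\int\big[J(u(x+h)-u(y))-J(u(x)-u(y))\big]k_1(x,y)\dd y.
\end{align*}
By the definition of $Q$, the first integral is at least $-C\tau^{p-1}$. The second is at least $c(Q-\tau)$, since $J'\ge c$ on bounded sets. The normalizing length lies between $|h|/r_*$ and $\operatorname{diam}\Omega$. So we can scale back and let $\tau\to0$.
\end{proof}

\subsection{Convergence in the local limit}

\begin{proof}[Proof of \Cref{cor:limit}]
Let $u_n$ be the minimizers and $K_n$ the convolutions. By \Cref{thm:above}, along a subsequence $K_nu_n\to u_0$ in $C^1(\overline\Omega)$ and $u_n\to u_0$ in $L^\infty$. Since $K_n(u_n-g)\in W^{1,p}_0(\Omega)$, we have $u_0=g$ on $\partial\Omega$. Moreover,
\[
Du_n=DK_nu_n+O(\eta_n^\alpha/|z|)\to\nabla u_0\cdot\omega\quad\text{almost everywhere}.
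\]
By minimality, $Du_n$ is bounded in $L^p(\mathrm dx\dd\nu)$. We can therefore pass to the limit in $\cB(u_n,\xi)=0$ for $\xi\in C_c^\infty(\Omega)$. So $u_0$ is $p$-harmonic, and by uniqueness the whole sequence converges. The last assertion follows from \Cref{thm:global}.
\end{proof}

\section{The Wiener criterion}\label{sec:wiener}
We assume only \eqref{A:eta} and \eqref{A:gamma}. Balls $B_r$ are centered at a point $x_0\in\R^d$. Unless stated otherwise, constants depend only on $d,p,\beta,\Lambda$.

\subsection{A reverse H\"older inequality}
Put $\chi:=1+p/d$.

\begin{lemma}\label{lem:sobolev}
Let $r\ge\eta(x_0)$, and let $f$ be constant on $E\cap B_{4r}$. Then
\[
\fint_{B_r}|f-(f)_{B_r}|^p\le Cr^p\fint_{B_r}\Gamma f,\qquad\Big(\fint_{B_r}(M|f|^p)^\chi\Big)^{1/\chi}\le C\fint_{B_{4r}}\big(|f|^p+r^p\Gamma f\big).
\]
\end{lemma}

\begin{proof}
Take $r=1$. The first bound follows from \eqref{eq:K} and the Poincar\'e inequality for $Kf$. For the second, $|f|^p\le C|Kf|^p+C\eta^p\Gamma f$. The operator $M$ is bounded from $L^s(B_4)$ to $L^s(B_1)$ for all $s\ge1$. So the first term is handled by the embedding $W^{1,p}(B_4)\subset L^{p\chi}(B_4)$. For the second term, $M\Gamma f\le C\eta^{-d}\int_{B_4}\Gamma f$ on $B_1\cap\Omega$. Hence
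\[
\big(M(\eta^p\Gamma f)\big)^\chi\le C\eta^{p\chi-p}\Big(\int_{B_4}\Gamma f\Big)^{p/d}M\Gamma f,
\]
and we integrate over $B_1$.
\end{proof}

Define $\chi_1>1$ by $\frac1{\chi_1}=\frac{p-1}{p\chi}+\frac1p$. Fix $0<\tau<\min\{p-1,\chi_1-1\}$, and put
\[
m:=(1+\tau)(p-1)<m_1:=\chi_1(p-1).
\]
For $\varphi\ge0$ let $I_\varphi(w):=\iint\gamma\,\bar\varphi^{p-1}|\Delta w|^{p-1}|\Delta\varphi|$.

\begin{lemma}\label{lem:rh}
Let $r\ge\eta(x_0)$, and let $\varphi$ be the cutoff for $(B_{4r},B_{5r})$. Let $w\ge0$ be a subsolution that is constant on $E\cap B_{10r}$. Let $a>0$ satisfy $a^m\ge\fint_{B_{10r}}w^m$, and put $V=1+w/a$. Suppose that $\cB(w,\varphi^p(b-V^{-\tau}))\le a^{p-1}r^{d-p}$ for some $b\in[0,1]$. Then
\[
\Big(\fint_{B_r}w^{m_1}\Big)^{1/m_1}\le Ca,\qquad I_\varphi(w)\le Ca^{p-1}r^{d-p}.
\]
\end{lemma}

\begin{proof}
Take $r=a=1$. Points that interact with $B_5$ lie in $B_9$. Let
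\[
Q:=\iint\gamma\,\bar\varphi^p|\Delta V|^{p-1}|\Delta V^{-\tau}|.
\]
By \eqref{eq:product}, $Q\le1+pI_\varphi(V)$. Since $|\Delta V^{-\tau}|\ge\tau\bar V^{-1-\tau}|\Delta V|$, Young's inequality gives
\[
pI_\varphi(V)\le\tfrac12Q+C\iint\gamma\,\bar V^m|\Delta\varphi|^p\le\tfrac12Q+C.
\]
So $Q+I_\varphi(V)\le C$. For $f=V^{(p-1-\tau)/p}$, H\"older's inequality gives $|\Delta f|^p\le C|\Delta V|^{p-1}|\Delta V^{-\tau}|$. By \Cref{lem:sobolev}, $M(V^{p-1-\tau})$ is bounded in $L^\chi(B_1)$. Also $M(V^m)$ is bounded in $L^1(B_1)$. By \Cref{lem:sup} and H\"older's inequality,
\[
w^{p-1}\le CM(V^{p-1})\le C\,M(V^{p-1-\tau})^{(p-1)/p}\,M(V^m)^{1/p}.
\]
The right-hand side is bounded in $L^{\chi_1}(B_1)$.
\end{proof}

\subsection{Potential estimate and weak Harnack inequality}
Given $R$, put $r_j=10^{-j}R$, and let $\varphi_j$ be the cutoff for $(B_{4r_{j+1}},B_{5r_{j+1}})$.

\begin{lemma}\label{lem:KM}
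Let $u\ge0$ be a convex function of a solution, and let $u$ be constant on $E\cap B_R$. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $u$ equals $0$ on $E\cap B_R$, and $\mu_j:=0$.
\item[\rm(ii)] $u$ is a solution, and $\mu_j:=\big(r_{j+1}^{p-d}|\cB(u,\varphi_j^p)|\big)^{1/(p-1)}$.
\end{enumerate}
Then, for every $n$ with $r_n\ge\eta(x_0)$,
\[
\Big(\fint_{B_{r_n}}u^m\Big)^{1/m}\le C\Big(\fint_{B_R}u^m\Big)^{1/m}+C\sum_{j<n}\mu_j.
\]
\end{lemma}

\begin{proof}
For a small $\kappa>0$ define
\[
l_0=0,\qquad a_j=\Big(\fint_{B_{r_j}}(u-l_j)_+^m\Big)^{1/m},\qquad l_{j+1}=l_j+a_j/\kappa.
\]
Let $j<n$. We apply \Cref{lem:rh} with $w=(u-l_j)_+$, $r=r_{j+1}$, $b=1$ and any $a>a_j+\mu_j$. To check the hypothesis, put $f=1-V^{-\tau}$. By \eqref{eq:trunc}, $\cB(w,\varphi_j^pf)\le\cB(u,\varphi_j^pf)$. In case (i) this is nonpositive. In case (ii) it equals $f_E\,\cB(u,\varphi_j^p)$, where $f_E\in[0,1]$ is the value of $f$ on $E\cap B_R$.

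By Chebyshev's inequality, $|\{u>l_{j+1}\}\cap B_{r_j}|\le\kappa^m|B_{r_j}|$. H\"older's inequality and \Cref{lem:rh} now give
\[
a_{j+1}\le C\kappa^{1-m/m_1}(a_j+\mu_j)\le\tfrac12(a_j+\mu_j)
\]
for small $\kappa$. So $\sum_{j\le n}a_j\le2a_0+\sum_{j<n}\mu_j$. The quantity to be estimated is at most $l_n+a_n$.
\end{proof}

In case (i), let $x_0\in\Omega$ be a Lebesgue point of $u$, and let $R\ge2\eta(x_0)$. Choose $n$ with $2\eta(x_0)\le r_n<20\eta(x_0)$. Then \Cref{lem:sup} gives
\begin{equation}\label{eq:locbdd}
u(x_0)\le C\Big(\fint_{B_R}u^m\Big)^{1/m}.
\end{equation}

\begin{lemma}\label{lem:weakH}
Let $r\ge\eta(x_0)$. Let $v$ be a solution with $0\le v\le1$ in $B_{500r}$ that equals $1$ on $E\cap B_{500r}$. Then $(\fint_{B_r}v^m)^{1/m}\le C\inf_{B_r}v$.
\end{lemma}

\begin{proof}
Replacing $v$ by $\eps+(1-\eps)v$, we may assume that $v\ge\eps>0$ in $B_{500r}$. The functions $\log t$ and $t^{1-p}$ are continued by their tangent lines for $t<\eps$. We claim that every ball $B'=B(x,t)\subset B_{8r}$ satisfies
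\begin{equation}\label{eq:allballs}
\Big(\fint_{B'}v^{m_1}\Big)^{1/m_1}\le C\Big(\fint_{10B'}v^m\Big)^{1/m},\qquad\fint_{B'}|\log v-(\log v)_{B'}|\le C.
\end{equation}
If $t\le\eta(x)$, both bounds follow from \Cref{lem:harnack}.

Let $t>\eta(x)$. For the first bound, apply \Cref{lem:rh} to $v_+$ with $b=(1+1/a)^{-\tau}$. The test function then lies in $\W_0$, so the form in the hypothesis vanishes. For the second, test with $\varphi^p(1-v^{1-p})\in\W_0$, where $\varphi$ is the cutoff for $(4B',5B')$. By \Cref{lem:harnack}, the values of $v$ at the two points of any contributing pair are comparable. So \eqref{eq:product} gives $\iint\gamma\bar\varphi^p|\Delta\log v|^p\le CI_\varphi(\log v)$. By H\"older's inequality, $\int_{B'}\Gamma(\log v)\le C[\varphi]^p\le Ct^{d-p}$. Now use \Cref{lem:sobolev}.

Let $l=(\log v)_{B_{4r}}\le0$. By \eqref{eq:allballs} and the John--Nirenberg inequality, $\fint_{B_{4r}}e^{s|\log v-l|}\le C$ for some $s\in(0,m)$. The first bound in \eqref{eq:allballs} improves itself in the usual way, by covering, interpolation and \cite[Lemma 6.1]{Giusti}; compare \cite[Lemma 3.38]{HKM}. This gives
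\[
\Big(\fint_{B_r}v^m\Big)^{1/m}\le C\Big(\fint_{B_{4r}}v^s\Big)^{1/s}\le Ce^l.
\]
Finally, $(l-\log v)_+$ is a convex function of $v$ that equals $0$ on $E\cap B_{4r}$. Apply \eqref{eq:locbdd} to it on the balls $B(x,3r)$ with $x\in B_r\cap\Omega$. We get $l-\log v\le C$ in $B_r$.
\end{proof}

\subsection{Sufficiency and necessity}

\begin{proof}[Proof of \Cref{thm:wiener}]
Let $x_0\in\partial\Omega$, let $g_R$ be the cutoff for $(B_R,B_{2R})$, and put $U=u_{g_R}$. Then $0\le U\le1$, and $U$ equals $1$ on $E\cap B_R$.

\textit{Step 1: A lower bound by the capacity.} Put $N=5000$. Let $v$ be a solution with $0\le v\le1$ in $B_{Nr}$ that equals $1$ on $E\cap B_{Nr}$. Let $a=(\fint_{B_{10r}}v^m)^{1/m}$, and let $\varphi$ be the cutoff for $(B_{4r},B_{5r})$. Test with $\varphi^p(v-1)$, and use \Cref{lem:rh} as in the previous proof:
\[
\int_{B_{4r}}\Gamma v\le pI_\varphi(v)\le Ca^{p-1}r^{d-p}.
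\]
On $B_{2r}$, the function $1-Kv$ coincides with $K(\varphi(1-v))\in W^{1,p}_0(\Omega)$. Let $\zeta$ be the cutoff for $(B_r,B_{3r/2})$. Then $\zeta Kv$ is a $W^{1,p}$ limit of functions admissible for $\operatorname{cap}_p(E\cap\overline B_r,B_{2r})$. By \eqref{eq:K}, and since $v^p\le v^{p-1}$,
\[
\Theta(r)^{p-1}\le Cr^{p-d}\int_{B_{2r}}\big(\Gamma v+r^{-p}v^p\big)\le Ca^{p-1}.
\]
\Cref{lem:weakH} in $B_{10r}$ now gives $\inf_{B_r}v\ge c\,\Theta(r)$.

\textit{Step 2: Sufficiency.} Put $\varpi(t)=\sup_{B_t}(1-U)$. For $Nt\le R$, apply Step 1 to $1-(1-U)/\varpi(Nt)$. We get $\varpi(t)\le e^{-c\Theta(t)}\varpi(Nt)$, which is trivial if $\varpi(Nt)=0$. Take logarithms and integrate against $\mathrm dt/t$ over $(r,R/N)$. Since $\varpi\le1$ is nondecreasing and $\Theta\le C$,
\[
\varpi(r)\le C\exp\Big(-c\int_r^R\Theta(t)\frac{\dd t}t\Big).
\]
On $\partial\Omega$ we have $|g-g(x_0)|\le\osc_{\partial\Omega\cap B_{2R}}g+(1-g_R)\osc_{\partial\Omega}g$. The comparison principle gives \eqref{eq:mazya}. In particular, divergence of the integral implies regularity.

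\textit{Step 3: The flux of $U$.} Let $r_j\le t\le10r_j$. Let $0\le\phi\le1$ be Lipschitz, supported in $B_{2t}$, and equal to $1$ on $E\cap\overline B_t$. Put $\zeta=\varphi_j\phi$. Then $\varphi_j^p-\zeta^p\in\W_0$, and so
\[
|\cB(U,\varphi_j^p)|=|\cB(U,\zeta^p)|\le pI_\zeta(U).
\]
Testing with $\zeta^p(U-1)$ gives $\iint\gamma\bar\zeta^p|\Delta U|^p\le pI_\zeta(U)$. By the inequalities of H\"older and Poincar\'e, $I_\zeta(U)\le C[\zeta]^p\le C\int|\nabla\phi|^p$. Hence $\mu_j\le C\Theta(t)$ in \Cref{lem:KM}(ii). Therefore
\begin{equation}\label{eq:wolff}
\sup_n\Big(\fint_{B_{r_n}}U^m\Big)^{1/m}\le C\Big(\fint_{B_R}U^m\Big)^{1/m}+C\int_0^{10R}\Theta(t)\frac{\dd t}t.
\end{equation}

\textit{Step 4: Necessity.} Suppose that $\int_0^1\Theta(t)\,t^{-1}\dd t<\infty$. Then $p\le d$, since points have positive capacity for $p>d$. Let $\phi$ be as in Step 3 with $t=2R$, and put $\zeta=g_R\phi$. Then $f:=U-\zeta\in\W_0$, and minimality gives $[f]\le2[\zeta]\le C\|\nabla\phi\|_{L^p}$. Put $Z:=\zeta+Kf\in W^{1,p}(\R^d)$. By \eqref{eq:K},
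\[
\|\nabla Z\|_{L^p}+R^{-1}\|U-Z\|_{L^p(B_R)}\le C\|\nabla\phi\|_{L^p}.
\]
The function $Z$ vanishes outside $\Omega\cup B_{4R}$. Let $R$ be small in terms of $\operatorname{diam}\Omega$. Apply Poincar\'e's inequality on $B_{2R}$ and on $O(|\log R|)$ overlapping dyadic annuli, and sum using H\"older's inequality. Since $p\le d$, this gives $\fint_{B_R}|Z|^p\le CR^{p-d}|\log R|^{p-1}\|\nabla Z\|_{L^p}^p$. Taking the infimum over $\phi$, we obtain
\[
\fint_{B_R}U^p\le C\big(|\log R|\,\Theta(2R)\big)^{p-1}.
\]
The function $1/(t|\log t|)$ is not integrable at $0$, so the right-hand side has lower limit $0$ as $R\to0$. Since $0\le U\le1$, we can choose $R$ so that the right-hand side of \eqref{eq:wolff} is at most $\frac12$.

If $x_0$ were regular, the averages on the left of \eqref{eq:wolff} would tend to $1$, because $g_R(x_0)=1$ and $U=1$ on $E\cap B_R$. So $x_0$ is not regular.
\end{proof}

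\section{Conclusion}
Heterogeneous localization reproduces the classical Dirichlet problem in a pointwise sense. The data are attained at the same boundary points as for the $p$-Laplacian. Regular data yield gradient bounds that survive the local limit, even when the energy controls no derivative in the interior.

Several questions are not settled here. For $\beta\ge d$ our gradient estimates stop at the horizon, below which the problem is one of fractional type. For $p<2$ and $\beta<d$ we prove Lipschitz continuity, but we do not know whether the gradient is continuous in the interior. We have also not treated source terms, or the Neumann and Robin conditions of \cite{SD1,SD2}.

\end{document}
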